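\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\bt}{b_1^{(2)}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} #2\par\medskip}

\begin{document}

\begin{center}
{\LARGE\scshape Many groups with positive first $\ell^2$-Betti number are not fraction groups, but some are\par}
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.8\textwidth}
\textsc{Abstract.} Let $G$ be obtained from a group with infinitely many ends by finitely many amalgamations and HNN extensions over subgroups with vanishing first $\ell^2$-Betti number. We prove that $G\neq PP^{-1}$ for every proper subsemigroup $P$ which is finitely generated, or just coarsely connected. This extends a theorem of Kielak. We also show that the conclusion does not hold for all groups with positive first $\ell^2$-Betti number: there are torsion-free hyperbolic groups of arbitrarily large deficiency which are equal to $PP^{-1}$, with $P$ finitely generated and disjoint from $P^{-1}$.
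\end{minipage}
\end{center}

\section{Introduction}

A submonoid $P$ of a group $G$ determines a left-invariant preorder, and this preorder is directed exactly when $G=PP^{-1}$. Call $G$ a \emph{fraction group} if $G=PP^{-1}$ for some finitely generated subsemigroup $P\neq G$. Navas conjectured that a non-abelian free group admits no such $P$ with $P\cap P^{-1}=\emptyset$. Kielak~\cite{kielak} proved more: no finitely generated group with infinitely many ends is a fraction group.

Our main result (Theorem~\ref{thm: main}) extends Kielak's theorem to a large class of groups, many of them one-ended. Start with a group with infinitely many ends. Amalgamate it with an arbitrary group, or form an HNN extension, and repeat this finitely many times. Suppose that each edge group has vanishing first $\ell^2$-Betti number $\bt$, or contains no non-abelian free subgroup. Then the resulting group is not a fraction group. The edge groups may for instance be amenable groups, Kazhdan groups, or products of two infinite groups, and they need not be finitely generated. The semigroup $P$ need only be coarsely connected.

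All these groups have $\bt>0$. Moreover, among groups with a finite hierarchy whose edge groups and terminal groups have $\bt=0$, the condition $\bt>0$ alone excludes being a fraction group (Corollary~\ref{cor: hierarchy}). It is natural to expect that it always does. Indeed, the simplest fraction groups, namely ascending HNN extensions of finitely generated groups, have $\bt=0$. Also, groups of deficiency at least two have empty Bieri--Neumann--Strebel invariant \cite[Theorem 7.2]{bns}.

Our second result (Theorem~\ref{thm: example}) shows that this expectation is false, even in the setting of Navas. We construct torsion-free hyperbolic fraction groups of arbitrarily large deficiency, hence of arbitrarily large $\bt$, with $P\cap P^{-1}=\emptyset$. Each is an HNN extension of a free group over a subgroup of smaller rank. So in the main theorem it would not suffice to ask that $\bt$ of the edge group be smaller than that of the group being extended. We do not obtain a classification of hyperbolic fraction groups.

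The closest earlier work concerns total orders. Rivas~\cite{rivas} showed that positive cones in free products are not finitely generated, and Hermiller and \v Suni\'c~\cite{hs} that they are not regular. Alonso, Antol\'in, Brum and Rivas~\cite{aabr} proved that positive cones in free products and in non-abelian limit groups are not coarsely connected. Their combination theorem applies to left-orderable groups, and to edge groups all of whose positive cones are coarsely connected. We take from them the use of coarse connectivity along a hierarchy.

Lemmas~\ref{lem: edge} and~\ref{lem: vertex} below are semigroup analogues of results of Cashen and Levitt~\cite{cl} on the Bieri--Neumann--Strebel invariant. Our treatment of parabolic subgroups is modelled on Dahmani's combination theorem~\cite{dahmani}, and the use of cocycles follows Peterson and Thom~\cite{pt}. The examples use counting quasimorphisms~\cite{brooks} and a variant of the Rips construction~\cite{rips}. The idea of offsetting a quasimorphism by an extra $\Z$-coordinate, so that finitely many states suffice, appears in the work of Antol\'in, Rivas and Su~\cite{ars}.

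Recall that by Stallings' theorem~\cite{stallings} a finitely generated group with infinitely many ends splits over a finite subgroup. This splitting, and the fact that the group is not virtually cyclic, are all that we use.

\section{The result}

All groups are countable, actions on trees have no inversions, and finite groups count as virtually cyclic. A group \emph{splits properly} over $C$ if it is of the form $A*_CB$ or $A*_C$, where neither of the two embeddings of $C$ is onto. We use Bass--Serre theory~\cite{serre} freely.

A \emph{cone} in $G$ is a submonoid $P\neq G$ with $PP^{-1}=G$. Given a cone, we write $x\leqslant y$ when $y\in xP$. This preorder is left-invariant, and any two elements have a common upper bound. A subset of $G$ is \emph{cofinal} if it meets every set $xP$. The following facts are immediate.
\begin{itemize}
\item If a finite union is cofinal, then so is one of its terms. Since $P\neq G$, no finite set is cofinal.
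\item If a subgroup $A$ is cofinal, then $P\cap A$ is a cone in $A$. (It is proper, since otherwise every element of $G$ would lie below $1$.)
\item A set $Y$ is cofinal for $P$ if and only if $Yf^{-1}$ is cofinal for the cone $fPf^{-1}$.
\end{itemize}
We call a subgroup $A$ \emph{essential} if some coset $Af$ is cofinal. This notion does not change when $P$ is conjugated, and an essential subgroup is cofinal for some conjugate of $P$.

\begin{dfn}
A subset $P\subseteq G$ is \emph{coarsely connected} if there is a finite set $D\subseteq G$ such that any two elements of $P$ are joined by a sequence $x_0,\dots,x_n$ in $P$ with $x_i^{-1}x_{i+1}\in D$ for all $i$.

Given a non-empty $G$-set $\Omega$, we say that $P$ is \emph{$\Omega$-connected} if there is a finite set $L_0\subseteq\Omega$ such that any two elements of $P$ are joined by a sequence in $P$ with $x_iL_0\cap x_{i+1}L_0\neq\emptyset$ for all $i$.
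\end{dfn}

Finitely generated subsemigroups are coarsely connected. By adding $\{\omega\}\cup D\omega$ to $L_0$, for any $\omega\in\Omega$, we may allow in the second definition all steps with $x_i^{-1}x_{i+1}$ in a given finite set $D$. In particular, coarsely connected sets are $\Omega$-connected. Conjugates of $\Omega$-connected sets are $\Omega$-connected.

In the next two lemmas $G$ acts on a tree $T$, the set $\Omega$ is an invariant set of vertices, and $P$ is an $\Omega$-connected cone with associated finite set $L_0$.

\begin{lem}
\label{lem: edge}
Let $e$ be an edge of $T$. If each of the two half-trees determined by $e$ is disjoint from some translate of itself, then the stabiliser $G_e$ is essential.
\end{lem}
\begin{proof}
Let $L$ be a finite subtree containing $L_0$. The set $\{g \mid e\subseteq gL\}$ is a finite union of cosets $G_ef$. If none of them is cofinal, then some $xP$ misses them all. The set $xPL$ is then connected and does not contain $e$, so it lies in one of the half-trees. But $xP$ meets $gxP$ for every $g\in G$. Hence this half-tree meets all of its translates, a contradiction.
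\end{proof}

\begin{lem}
\label{lem: vertex}
Let $v\notin\Omega$ be a vertex whose stabiliser $A$ is cofinal, and let $\Lambda$ be the set of neighbours of $v$. Then the cone $Q=P\cap A$ in $A$ is $\Lambda$-connected. Subgroups of $A$ which are essential for $P$ are essential for $Q$.
\end{lem}
\begin{proof}
For each $f\in G$ choose $b_f\in A$ with $f\leqslant b_f$, taking $b_1=1$. If a coset $Ef$ is cofinal then so is $Eb_f$, which proves the last assertion.

Let $L$ be a finite subtree containing $L_0$ and $v$. Then $\{g\mid v\in gL\}=AF$ for a finite set $F\ni 1$. Put
\[ L'=\Lambda\cap\bigcup_{f\in F}b_f^{-1}fL. \]
Join two given elements of $Q$ by a sequence $x_0,\dots,x_n$ in $P$, with points $\omega_i\in x_iL_0\cap x_{i+1}L_0$. Call the index $i$ \emph{marked} if $v\in x_iL$; the indices $0$ and $n$ are marked. For marked $i$ write $x_i=a_if_i$ with $a_i\in A$ and $f_i\in F$, where $f_0=f_n=1$, and set $y_i=a_ib_{f_i}$. Then $1\leqslant x_i\leqslant y_i$, so $y_i\in Q$. Also $\Lambda\cap x_iL\subseteq y_iL'$.

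Let $i<j$ be consecutive marked indices. The vertices $\omega_i,\dots,\omega_{j-1}$ differ from $v$. They lie in a single component of $T\smallsetminus\{v\}$, because the subtrees $x_lL$ with $i<l<j$ miss $v$. The neighbour of $v$ in this component belongs to both $x_iL$ and $x_jL$. So $y_iL'$ meets $y_jL'$, and the elements $y_i$ join $x_0$ to $x_n$ as required.
\end{proof}

\begin{lem}
\label{lem: drop}
Let $\Omega$ be a non-empty $A$-set and $E$ a virtually cyclic subgroup of $A$. If $Q$ is an $(\Omega\sqcup A/E)$-connected cone in $A$ for which $E$ is essential, then $Q$ is $\Omega$-connected.
\end{lem}
\begin{proof}
Let $\langle c\rangle$ have finite index in $E$. Some coset $\langle c\rangle b$ is cofinal, and it remains so when $b$ is removed. Thus $b\leqslant c^kb$ for some $k\neq0$.

Let $L_0\subseteq\Omega\sqcup A/E$ be the finite set associated with $Q$. The elements $g$ for which $gL_0$ contains the point $E$ form a set $\langle c\rangle F$ with $F$ finite. For $f\in F$ choose $n_f$ with $f\leqslant c^{n_f}b$.

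Suppose that $x,y\in Q$, and that $xL_0$ and $yL_0$ share a point $gE$. Then $x=gc^if$ for some $i\in\Z$ and $f\in F$, and
\[ x\leqslant gc^{i+n_f}b\leqslant gc^{i+n_f+k}b\leqslant gc^{i+n_f+2k}b\leqslant\cdots \]
is a sequence in $Q$. There is a similar sequence starting at $y$, and some exponent of $c$ in the first is within $|k|$ of some exponent in the second. So $x$ and $y$ are joined in $Q$ by steps from the finite set
\[ \{(f^{-1}c^{n_f}b)^{\pm1}\mid f\in F\}\cup\{b^{-1}c^jb\mid |j|\leqslant|k|\}. \qedhere \]
\end{proof}

Suppose now that all groups under discussion lie in one countable group. Let $\U$ be the algebra of operators affiliated with its von Neumann algebra, and write $H^i(K)=H^i(K;\U)$. We need the following standard facts; see \cite[Section 2]{pt} and~\cite{luck}. The module $H^0(K)$ has von Neumann dimension $1/|K|$ if $K$ is finite, and is zero if $K$ is infinite. The module $H^1(K)$ is zero if and only if $\bt(K)=0$, which holds for instance when $K$ is amenable. If $K$ acts on a tree, there is an exact Mayer--Vietoris sequence~\cite{chiswell}
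\begin{equation}
\label{eq: mv}
\prod_v H^0(K_v)\to\prod_e H^0(K_e)\to H^1(K)\to\prod_v H^1(K_v)\to\prod_e H^1(K_e),
\end{equation}
with products over representatives of the orbits of vertices and edges.

\begin{dfn}
Let $\Omega$ be a non-empty $G$-set. A subgroup $K$ of $G$ is \emph{parabolic} if it fixes a point of $\Omega$, and \emph{elementary} if it is parabolic or virtually cyclic. It is \emph{flexible} if it contains a non-abelian free group, and some non-zero class in $H^1(K)$ restricts to zero on every parabolic subgroup of $K$. We call $\Omega$ \emph{admissible} if
\begin{enumerate}
\item[(a)] it has finitely many orbits, and the pointwise stabilisers of pairs of distinct points are finite of uniformly bounded order;
\item[(b)] $G$ is not elementary, and every non-elementary subgroup is flexible;
\item[(c)] $G$ has no $\Omega$-connected cone.
\end{enumerate}
\end{dfn}

\begin{lem}
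\label{lem: flexible}
Let $G$ act on a tree $T$, with the pointwise stabilisers of segments of length three finite of uniformly bounded order. Let $\Omega$ be a non-empty invariant set of vertices. Suppose that a subgroup $K$ is not virtually cyclic and fixes no vertex. Then $K$ contains a hyperbolic element. If some edge $e$ on the axis of such an element has finite stabiliser in $K$, then $K$ is flexible.
\end{lem}
\begin{proof}
If all elements of $K$ were elliptic, then $K$ would be an increasing union of groups fixing rays pointwise, and so would be finite.

Now collapse all edges outside the orbit $Ke$. This writes $K$ as a non-trivial amalgam or an HNN extension over the finite group $K_e$. As $K$ is not virtually cyclic, in the first case the indices of $K_e$ in the vertex groups are not both $2$, and in the second case the index is at least $2$. Therefore $K$ contains a non-abelian free group, and the second term of \eqref{eq: mv} has larger dimension than the first. We obtain a non-zero class in $H^1(K)$ which vanishes on all vertex stabilisers, and hence on all parabolic subgroups.
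\end{proof}

We can now state and prove the main theorem. Kielak's theorem is contained in the case $n=0$.

\begin{thm}
\label{thm: main}
Let $G_0$ be a group which splits properly over a finite subgroup and is not virtually cyclic. For $0\leqslant k<n$ let
\[ G_{k+1}=G_k*_{C_k}B_k \qquad\text{or}\qquad G_{k+1}=G_k*_{C_k}, \]
where $B_k$ is arbitrary, and $C_k$ either satisfies $\bt(C_k)=0$ or contains no non-abelian free subgroup. If $P$ is a coarsely connected subsemigroup of $G_n$ with $PP^{-1}=G_n$, then $P=G_n$.
\end{thm}
\begin{proof}
We omit the steps with $G_{k+1}=G_k$. If some $C_k$ is finite, we can restart the sequence at $G_{k+1}$, so we also assume that every $C_k$ is infinite.

We will show by induction that each $G_k$ has an admissible set. Condition (c) for $G_n$ then gives $P\cup\{1\}=G_n$. So $P$ contains some element together with its inverse, and $P=G_n$.

For $G_0$ take the vertex set of the Bass--Serre tree. Condition (a) is clear, and (b) follows from Lemma~\ref{lem: flexible}. Since the splitting is proper, each half-tree is moved off itself by an element fixing the adjacent vertex. Finite subgroups are not essential, so Lemma~\ref{lem: edge} gives (c).

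Now write $A=G_k$, $G=G_{k+1}$ and $C=C_k$, and let $\Omega$ be an admissible $A$-set. The group $C$ has one or two images in $A$.

\step{1}{By adding to $\Omega$ at most two orbits $A/E$, with $E$ virtually cyclic and containing an image of $C$, we obtain an $A$-set $\Lambda$ which satisfies (a) and (b), and for which the images of $C$ are parabolic.}

Suppose that an image, which we denote by $C$ again, is not parabolic. By hypothesis it is not flexible, so it is virtually cyclic. Let $E$ be its commensurator in $A$.

A cocycle $E\to\U$ defines an affine action of $E$ on $\U$. Since $H^1(C)=0$, the group $C$ fixes some $\xi\in\U$. Since $H^0$ vanishes for infinite groups, no finite index subgroup of $C$ has another fixed point. For $g\in E$ the point $g\xi$ is fixed by $C\cap gCg^{-1}$, and so $g\xi=\xi$. Thus $H^1(E)=0$. As $E$ is not parabolic, (b) shows that it is virtually cyclic.

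Let $E'$ be an infinite subgroup of $E$; it has finite index. If $E'$ fixes $gE\in A/E$, then $g$ commensurates $C$, and so $gE=E$. If $E'$ fixes $\omega\in\Omega$, then by (a) this is the only point of $\Omega$ fixed by the normal core of $E'$ in $E$. Then $E$ fixes $\omega$, which is impossible. The finite subgroups of $E$ have bounded order, so $\Omega\sqcup A/E$ satisfies (a).

It also satisfies (b), because the new parabolic subgroups are virtually cyclic and so have $H^1=0$. If necessary, we repeat the argument for the second image of $C$.

\step{2}{The group $G$ acts on a tree $T$ with finitely many orbits of vertices, such that some vertex $v$ has stabiliser $A$ and set of neighbours $\Lambda$, and every edge has exactly one end in $Gv$. A point of $\Lambda$ fixed by an image of $C$ has valence at least two in $T$.}

Each image of $C$ is infinite, so it fixes exactly one point of $\Lambda$. Choose orbit representatives in $\Lambda$, with stabilisers $H_1,\dots,H_r$. After multiplying the stable letter (if there is one) by an element of $A$, we may assume that the fixed points of the images of $C$ are among the representatives.

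View $A$ as the fundamental group of a star of groups, with central group $A$, and with $H_i$ on the $i$-th edge and on the $i$-th leaf. We obtain $G$ by attaching an edge with group $C$ at the leaves: it joins a leaf to a new vertex with group $B_k$, or to itself, or to another leaf. Collapse this edge, and let $T$ be the Bass--Serre tree. The collapsed vertex either carries a group $H_i*_CB_k$ or $H_i*_C$, which is strictly larger than $H_i$, or it lies on two edges. This gives the statement about valence.

\step{3}{The $G$-set $\Omega'$ of vertices of $T$ outside $Gv$ satisfies (a) and (b).}

A segment which joins distinct points of $\Omega'$, or has length three, contains a translate of $v$ in its interior. So (a) for $\Lambda$ implies (a) for $\Omega'$, and also allows us to apply Lemma~\ref{lem: flexible}. The group $G$ is not elementary, as $A$ is not virtually cyclic and fixes no vertex other than $v$.

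Let $K\leqslant G$ be non-elementary. If $K$ fixes a vertex, then after conjugating we have $K=K_v$, and $K_v$ is non-elementary for $\Lambda$. Otherwise $K$ contains a hyperbolic element, and after conjugating its axis passes through $v$. By Lemma~\ref{lem: flexible} we may assume that the two edges of the axis at $v$ have infinite stabilisers in $K$. By (a) for $\Lambda$, these two subgroups of $K_v$ have finite intersection and have no common fixed point in $\Lambda$. So again $K_v$ is non-elementary for $\Lambda$.

By (b) for $\Lambda$, the group $K_v$ contains a non-abelian free group, and some non-zero class in $H^1(K_v)$ vanishes on the stabilisers of all edges at $v$. By \eqref{eq: mv} it is the restriction of a class in $H^1(K)$ which vanishes on the stabilisers of all vertices outside $Kv$. Hence $K$ is flexible.

\step{4}{The $G$-set $\Omega'$ satisfies (c).}

Suppose that $P'$ is an $\Omega'$-connected cone in $G$. For any edge of $T$, the half-tree containing its end in $\Omega'$ is disjoint from a translate of itself, because $A$ fixes no point of $\Lambda$. If this end has valence at least two, then the opposite half-tree is contained in a half-tree of the first kind, and so has the same property.

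By Lemma~\ref{lem: edge} and Step 2, the stabiliser $A_\lambda$ is therefore essential whenever the $A$-orbit of $\lambda\in\Lambda$ contains a point fixed by an image of $C$. In particular $A$ is essential, and so are the groups $E$ from Step 1.

Conjugate $P'$ so that $A$ is cofinal. By Lemma~\ref{lem: vertex}, $P'\cap A$ is a $\Lambda$-connected cone in $A$ for which the groups $E$ are essential. Applying Lemma~\ref{lem: drop} to each added orbit, we see that this cone is $\Omega$-connected. This contradicts (c) for $\Omega$.
\end{proof}

Condition (b) shows also that $\bt(G_n)>0$. In the following class of groups this inequality is the only hypothesis needed.

\begin{cor}
\label{cor: hierarchy}
Let $\mathcal V$ be the smallest class of groups which contains all groups with $\bt=0$, and is closed under amalgams and HNN extensions over subgroups with $\bt=0$. If $G\in\mathcal V$ and $\bt(G)>0$, then $G\neq PP^{-1}$ for every proper coarsely connected subsemigroup $P$.
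\end{cor}
\begin{proof}
Descend through the construction of $G$, passing to a vertex group with $\bt>0$ for as long as there is one. We arrive at a group $G_0$ with $\bt(G_0)>0$ which is an amalgam or HNN extension of groups with $\bt=0$. By \eqref{eq: mv} the edge group has $H^0\neq0$, so it is finite. The group $G_0$ is neither virtually cyclic nor equal to a vertex group, so the splitting is proper and Theorem~\ref{thm: main} applies.
\end{proof}

The class $\mathcal V$ contains surface groups, limit groups, and fundamental groups of finite graphs of finitely generated virtually free groups with virtually cyclic edge groups.

For a single splitting, the edge group in Kielak's theorem need not be finite.

\begin{cor}
If a fraction group splits properly over $C$, then $C$ contains a cone. In particular, no group which splits properly over a torsion subgroup is a fraction group.
\end{cor}
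\begin{proof}
A fraction group has a coarsely connected cone. By Lemma~\ref{lem: edge}, $C$ is cofinal for some conjugate of it, and so contains a cone. A torsion group contains no cone, since its submonoids are subgroups.
\end{proof}

\section{The counterexample}

We will construct a free group $W$ with a quasimorphism $\varphi$, a subgroup $H$ of much smaller rank, and a finite automaton along which $\varphi$ can be computed exactly. The fraction group will be an HNN extension built from $W$ and $H$, and $\varphi$ will show that the semigroup is proper.

Fix $m\geqslant10$, and put $p=m^2$ and $q=9m$. Let $X$ be the complete bipartite graph on $p$ \emph{hubs} $e_i$, where $i\in\Z/p$, and $q$ \emph{stations}. Give each station a \emph{colour} in $\Z/6$, using each even colour $2m$ times and each odd colour $m$ times.

A \emph{track} is an abstract finite directed path. Its vertices are called \emph{states} and its edges \emph{sections}. A section $\sigma$ runs from a state $\sigma^-$ to a state $\sigma^+$, and has a \emph{position} in $\Z/p$. Each track, with its states and sections, is assigned to a station. We use the following pairwise disjoint tracks.
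\begin{itemize}
\item For each even colour $\kappa$, each $\lambda\in\{1,2\}$ and each $i\in\Z/p$, the \emph{short track} $S(\kappa,\lambda,i)$ has $p-1$ sections, with successive positions $i+1,i+2,\dots,i-1$. For fixed $\kappa$ and $\lambda$, these $m^2$ tracks are distributed over $m$ stations of colour $\kappa$. Each of these stations receives $m$ tracks, which we number from $1$ to $m$. The two values of $\lambda$ use disjoint sets of stations.
\item For each odd colour $\kappa$ and each $j\in\{1,\dots,m\}$, the \emph{long track} $L(\kappa,j)$ has $2p$ sections, with successive positions $2p,2p-1,\dots,1$ modulo $p$. It is the only track at the $j$-th station of colour $\kappa$.
\end{itemize}

Each section $\sigma$, of position $i$ and at a station of colour $\kappa$, has a \emph{detour}. If $\sigma$ lies on a short track with number $j$, its detour is the part of $L(\kappa+1,j)$ between the two sections of position $i$, these two excluded. If $\sigma$ is the $\lambda$-th section of position $i$ on a long track, its detour is the whole of $S(\kappa+1,\lambda,i)$. By construction,
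\begin{equation}
\label{eq: injective}
\text{distinct sections at the same station have distinct detours.}
\end{equation}

\begin{dfn}
A section $\sigma$ of position $i$ gives three \emph{moves}, each of which \emph{traces} a path in $X$.
\begin{itemize}
\item The \emph{skip} goes from $\sigma^-$ to $\sigma^+$. It traces the constant path at the station of $\sigma$.
\item The \emph{push} goes from $\sigma^-$ to the first state of the detour. It traces the path from the station of $\sigma$ through $e_i$ to the station of the detour.
\item The \emph{pop} goes from the last state of the detour to $\sigma^+$. It traces the reverse of that path.
\end{itemize}
We say that these moves have position $i$. A \emph{journey} is a non-empty sequence of moves, each starting at the state where the previous one ends. Its \emph{height} is the number of pushes minus the number of pops.
\end{dfn}

Let $Y$ be the graph obtained from $X$ by adding a vertex $*$, a loop $a$ at $*$, and for each state $s$ an edge $u_s$ from $*$ to the station of $s$. Put $W=\pi_1(Y,*)$.

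The \emph{weight} of a path from a station $c$ through a hub to a station $c'$ is the integer in $[-2,2]$ congruent modulo $6$ to the colour of $c'$ minus the colour of $c$. It is $0$ if this difference is $3$. For a path in $Y$ whose ends are not hubs, let $\varphi$ be the sum of the weights of the passages through hubs made by its reduced form. Reversing a passage negates its weight. So, looking at a tripod in the universal cover, we get
\begin{equation}
\label{eq: defect}
|\varphi(gh)-\varphi(g)-\varphi(h)|\leqslant6\qquad\text{for all }g,h\in W.
\end{equation}

\begin{lem}
\label{lem: journey}
The value of $\varphi$ on the path traced by a journey is the height of the journey. If this path is a null-homotopic loop, then the journey starts and ends at different states.
\end{lem}
\begin{proof}
Call a journey a \emph{chain} if its first and last moves are not skips, and all its pushes and pops have the same position $i$. We first list the chains. Write $U_0,D_0$ for pushes and pops of sections of position $i$ on short tracks. For $\lambda\in\{1,2\}$ write $U_\lambda,D_\lambda$ for those of $\lambda$-th sections of position $i$ on long tracks. Skips only move forwards along a track, so ignoring them we have three rules.
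\begin{itemize}
\item After $U_0$ or $D_1$ we are on a long track, just past its first section of position $i$. The next move is $D_0$ or $U_2$.
\item After $U_\lambda$ with $\lambda\in\{1,2\}$ we are on a track $S(\kappa,\lambda,i)$, which has no section of position $i$. The next move is $D_\lambda$.
\item After $D_0$ or $D_2$ no section of position $i$ lies ahead, and neither does the end of the detour of such a section. The chain stops.
\end{itemize}
Hence every chain spells a consecutive subword of one of
\[ U_0D_0,\qquad U_0U_2D_2,\qquad U_1D_1D_0,\qquad U_1D_1U_2D_2. \]
In particular its height lies in $[-2,2]$. The height is congruent modulo $6$ to the change of colour. So it equals the weight of the passage from the first station of the chain through $e_i$ to the last.

Suppose that a chain starts and ends at the same station. Then its height is zero. It is not of type $D_1U_2$, as this leads from a track $S(\kappa,1,i)$ to $S(\kappa,2,i)$, and these are at different stations. If it is of type $U_\lambda D_\lambda$ with $\lambda\in\{0,1,2\}$, then by \eqref{eq: injective} the push and the pop belong to the same section $\sigma$, and the chain leads from $\sigma^-$ to $\sigma^+$. If it is of type $U_1D_1U_2D_2$, then it leads from the start of the first section of position $i$ on a long track to the end of the second one on the same track. In each case the chain can be replaced by a non-empty sequence of skips with the same initial and final states.

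Now take any journey, and lift its path to the universal cover of $X$. Suppose that the lift leaves a station and later returns to it, and consider a shortest such closed subpath. It meets only one hub: a station at which it changed hub would separate these hubs in the tree, and so would be visited again. The subpath therefore comes from a chain starting and ending at the same station. Replace this chain by skips. This preserves the initial and final states, the height and the homotopy class, and it reduces the number of pushes.

We may thus assume that the lift never returns to a station. Group the pushes and pops into maximal chains. Each of these traces a path homotopic to a passage between two distinct stations, and consecutive chains use different hubs. So these passages form the reduced path, and the first claim follows. If the reduced path is trivial, then the journey now consists of skips only, and the second claim follows.
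\end{proof}

A move from $s$ to $s'$ which traces $\gamma$ has a \emph{loop} $u_s\gamma\bar u_{s'}\in W$, where the bar denotes reversal. Write $s_\sigma$, $\alpha_\sigma$ and $\beta_\sigma$ for the loops of the skip, push and pop of $\sigma$. If $\tau_1,\dots,\tau_{p-1}$ are the successive sections of the detour of $\sigma$, then
\begin{equation}
\label{eq: detour}
s_\sigma=\alpha_\sigma\,s_{\tau_1}\cdots s_{\tau_{p-1}}\,\beta_\sigma.
\end{equation}

\begin{lem}
\label{lem: products}
Let $g\in W$ be any product of loops of moves and of the elements $a^{\pm1}$. Then $\varphi(g)$ is the number of pushes minus the number of pops in the product. If at least one move occurs, then $g\neq1$.
\end{lem}
\begin{proof}
Combine adjacent powers of $a$ and delete the trivial ones. Then group adjacent moves into maximal journeys. A journey from $s$ to $s'$ contributes $u_s\gamma\bar u_{s'}$ with $\gamma$ a reduced path in $X$. By Lemma~\ref{lem: journey}, either $\gamma$ is non-trivial or $s\neq s'$, so this loop is reduced. By maximality, there is no cancellation between adjacent journeys. The whole path is thus reduced, and both claims follow from Lemma~\ref{lem: journey}.
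\end{proof}

\begin{lem}
\label{lem: subgroup}
There is a subgroup $H\leqslant W$ with $\rk H\leqslant\rk W-(p-q)$ which contains $a$ and all $\alpha_\sigma$ and $\beta_\sigma$, and such that $H$ and the elements $s_\sigma$ generate $W$ as a monoid.
\end{lem}
\begin{proof}
Let $X_i\subseteq X$ be the subgraph spanned by $e_i$, $e_{i+1}$ and all stations. Give each state an \emph{index} in $\Z/p$ as follows. A section of position $i$ runs from index $i-1$ to index $i$ on a short track, and from index $i$ to index $i-1$ on a long track. In both cases the detour of $\sigma$ starts at the index of $\sigma^-$ and ends at the index of $\sigma^+$. So each push or pop joins two states of the same index $l$, and traces a path in $X_l$.

Form a graph $Y'$ from the disjoint union of the graphs $X_i$ by adding $*$, the loop $a$ and the edges $u_s$, where $u_s$ now ends in the copy of $X_l$, for $l$ the index of $s$. Every index occurs, so $Y'$ is connected. Let $H$ be the image of $\pi_1(Y',*)$ under the natural map $Y'\to Y$. It contains $a$ and all $\alpha_\sigma$ and $\beta_\sigma$. The bound on its rank follows from
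\[ \chi(Y')-\chi(Y)=p(2-q)-(p+q-pq)=p-q. \]

Any loop in $Y$ at $*$ lifts to $Y'$, provided we allow finitely many jumps between the copies of a vertex in $X_{i-1}$ and in $X_i$, for various $i$. The intersection $X_{i-1}\cap X_i$ is the star of $e_i$, which is connected. Hence, by inserting backtracks, we can move such a jump to any station. Choose a section $\sigma$ of position $i$ which changes the index in the same direction as the jump, and move the jump to the station of $\sigma$. Then insert $\bar u_{\sigma^-}u_{\sigma^-}$ before the jump and $\bar u_{\sigma^+}u_{\sigma^+}$ after it. Doing this for every jump writes the loop as a product of elements of $H$ and elements $s_\sigma=u_{\sigma^-}\bar u_{\sigma^+}$.
\end{proof}

\begin{thm}
\label{thm: example}
For every $d\geqslant1$ there is a torsion-free hyperbolic group $G$ of deficiency at least $d+1$, and hence with $\bt(G)\geqslant d$, which has a finitely generated subsemigroup $P$ such that
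\[ PP^{-1}=G\qquad\text{and}\qquad P\cap P^{-1}=\emptyset. \]
Moreover, $G$ is an HNN extension of a finitely generated free group over a subgroup whose rank is smaller by at least $d$.
\end{thm}
\begin{proof}
Choose $m$ with $p-q=m(m-9)\geqslant d$, and let $h_1,\dots,h_r$ be a basis of $H$. Let $N$ be the free group on $x,y$, let $N^+$ be the submonoid generated by $x,y$, and let $N^-=(N^+)^{-1}$. For a large integer $R$ put
\[ w_j=xy^{jR+1}\,xy^{jR+2}\cdots xy^{jR+R}\qquad(1\leqslant j\leqslant r+2). \]
Define an endomorphism $\theta$ of $H*N$ by
\[ \theta(h_j)=h_jw_j,\qquad\theta(x)=w_{r+1},\qquad\theta(y)=w_{r+2}. \]
It is injective: it is the injection which fixes $H$ and sends $x,y$ to $w_{r+1},w_{r+2}$, followed by the automorphism which fixes $N$ and sends $h_j$ to $h_jw_j$. Let
\[ G=\langle\, W*N,\ z \mid z^{-1}gz=\theta(g)\text{ for }g\in H*N\,\rangle. \]

As an HNN extension of a free group, $G$ is torsion-free. It has a presentation with $\rk W+3$ generators and $r+2$ relators. So its deficiency is at least $d+1$, and $\bt(G)\geqslant d$ by the standard inequality between these two invariants~\cite{luck}. The relators have length at least $R^2$. Each word $xy^lx$ occurs at most once in all the $w_j$ together, so pieces have length $O(R)$. For large $R$ the presentation is therefore $C'(1/6)$, and $G$ is hyperbolic.

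Let $\pi\colon G\to W$ be the retraction killing $x$, $y$ and $z$, and let $\zeta\colon G\to\Z$ be the exponent sum of $z$. Let $D\subseteq H*N$ be the finite set consisting of $x^{\pm1}$, $y^{\pm1}$ and all $h_j^{\pm1}$, $\alpha_\sigma$ and $\beta_\sigma$.

\step{1}{There are $b\in\langle a\rangle$ and a finite set $V\subseteq H*N$, generating a monoid $V^*$, such that $\pi(V)\subseteq\langle a\rangle$, no non-empty product of elements of $V$ is trivial, and
\begin{equation}
\label{eq: orbit}
\theta^n(g)\in\pi(g)\,b\,V^*\qquad\text{for all }g\in D\text{ and }n\geqslant0.
\end{equation}}

We have $\theta^n(h_j)\in h_jN^+$ and $\theta^n(N^\pm)\subseteq N^\pm$. Hence for each $g\in D$ all the elements $\theta^n(g)$ lie in one set of the form
\[ \pi(g)\prod_{i=1}^kg_i^{-1}N^{\varepsilon_i}g_i,\qquad g_i\in H,\quad\varepsilon_i=\pm. \]
Every factor contains $1$. So by concatenating the lists of factors we may use the same product for all $g\in D$.

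Choose a positive power $c$ of $a$ so large that the elements $f_i=g_ic^{i-k}$ of $H$ are pairwise distinct. Let $V$ consist of $c$ and the two generators of each monoid $N_i=f_i^{-1}N^{\varepsilon_i}f_i$. Then
\[ \prod_{i=1}^kg_i^{-1}N^{\varepsilon_i}g_i=c^{1-k}N_1cN_2c\cdots cN_k, \]
so \eqref{eq: orbit} holds with $b=c^{1-k}$. A product of elements of $V$ which involves $c$ has non-trivial image under $\pi$. A non-empty product which does not involve $c$ is non-trivial, because the groups $f_i^{-1}Nf_i$ generate their free product in $H*N$.

\medskip
Put $\Phi=\varphi\circ\pi+\zeta$. This function on $G$ also satisfies the inequality \eqref{eq: defect}. Let $P$ be the semigroup generated by the \emph{light} generators
\[ z,\qquad s_\sigma,\qquad z^{-1}\alpha_\sigma b,\qquad z\beta_\sigma b,\qquad\text{the elements of }V, \]
where $\sigma$ ranges over all sections, and by the \emph{heavy} generators $z^M\pi(g)b$ with $g\in D$. Here $M>0$ is so large that $\Phi>12$ on each heavy generator.

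\step{2}{We have $1\notin P$, and so $P\cap P^{-1}=\emptyset$.}

Consider a product of light generators. Lemma~\ref{lem: products} applies to its image under $\pi$. Each factor $z^{-1}\alpha_\sigma b$ contributes $1$ to $\varphi\circ\pi$ and $-1$ to $\zeta$, and each factor $z\beta_\sigma b$ does the opposite. So the value of $\Phi$ is the number of factors $z$, and in particular is non-negative.

If such a product is trivial, then it has no factor $z$, and by Lemma~\ref{lem: products} it has no factor coming from a move. By Step 1 it is then empty.

A product involving exactly $l\geqslant1$ heavy generators splits into these and $l+1$ possibly empty products of light generators. By \eqref{eq: defect} it satisfies $\Phi>12l-6\cdot2l=0$, so it is non-trivial.

\step{3}{We have $PP^{-1}=G$.}

Let $\Sigma$ be the set of all $g\in G$ such that for every $n\geqslant0$ there is $n'\geqslant0$ with $z^{-n}gz^{n'}\in P$. It is a subsemigroup, and it contains $z^{\pm1}$. It contains $D$, since by \eqref{eq: orbit} every $g\in D$ satisfies
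\[ z^{-n}gz^{n+M}=z^M\theta^{n+M}(g)\in z^M\pi(g)bV^*\subseteq P. \]

Next we show, by induction on $n$, that $z^{-n}s_\sigma z^n\in P$ for all sections $\sigma$. This is clear for $n=0$. For $n\geqslant1$, equation \eqref{eq: detour} gives
\[ z^{-n}s_\sigma z^n=z^{-1}\theta^{n-1}(\alpha_\sigma)\cdot\prod_{j=1}^{p-1}\bigl(z^{1-n}s_{\tau_j}z^{n-1}\bigr)\cdot z\,\theta^n(\beta_\sigma). \]
By \eqref{eq: orbit} the two outer factors lie in $z^{-1}\alpha_\sigma bV^*\subseteq P$ and $z\beta_\sigma bV^*\subseteq P$. The others lie in $P$ by induction. Hence every $s_\sigma$ belongs to $\Sigma$.

By Lemma~\ref{lem: subgroup} we conclude that $\Sigma=G$. Taking $n=0$, for every $g\in G$ we find $n'\geqslant0$ with $gz^{n'}\in P$. Then $g=(gz^{n'+1})z^{-(n'+1)}\in PP^{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aabr} J.~Alonso, Y.~Antol\'in, J.~Brum and C.~Rivas. On the geometry of positive cones in finitely generated groups. arXiv:2001.10286.

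\bibitem{ars} Y.~Antol\'in, C.~Rivas and H.~L. Su. Regular left-orders on groups. arXiv:2104.04475.

\bibitem{bns} R.~Bieri, W.~D. Neumann and R.~Strebel. A geometric invariant of discrete groups. \emph{Invent. Math.}, 90:451--477, 1987.

\bibitem{brooks} R.~Brooks. Some remarks on bounded cohomology. In \emph{Riemann surfaces and related topics}, Ann. of Math. Stud. 97, pages 53--63. Princeton Univ. Press, 1981.

\bibitem{cl} C.~H. Cashen and G.~Levitt. Mapping tori of free group automorphisms, and the Bieri--Neumann--Strebel invariant of graphs of groups. arXiv:1412.8582.

\bibitem{chiswell} I.~M. Chiswell. Exact sequences associated with a graph of groups. \emph{J. Pure Appl. Algebra}, 8:63--74, 1976.

\bibitem{dahmani} F.~Dahmani. Combination of convergence groups. \emph{Geom. Topol.}, 7:933--963, 2003.

\bibitem{hs} S.~Hermiller and Z.~\v Suni\'c. No positive cone in a free product is regular. arXiv:1609.06288.

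\bibitem{kielak} D.~Kielak. Groups with infinitely many ends are not fraction groups. \emph{Groups Geom. Dyn.}, 9(1):317--323, 2015.

\bibitem{luck} W.~L\"uck. \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}. Springer, 2002.

\bibitem{pt} J.~Peterson and A.~Thom. Group cocycles and the ring of affiliated operators. \emph{Invent. Math.}, 185:561--592, 2011.

\bibitem{rips} E.~Rips. Subgroups of small cancellation groups. \emph{Bull. London Math. Soc.}, 14:45--47, 1982.

\bibitem{rivas} C.~Rivas. Left-orderings on free products of groups. \emph{J. Algebra}, 350:318--329, 2012.

\bibitem{serre} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem{stallings} J.~Stallings. \emph{Group theory and three-dimensional manifolds}. Yale Univ. Press, 1971.

\end{thebibliography}

\end{document}
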